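\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}

\title{Synthetic Control with Surrogates but without Proxies:\\ An Exact Identification Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal synthetic control with surrogates identifies the average treatment effect on the treated (ATT), even from post-intervention data alone, but it requires an instrument for every latent factor. We show that donors and surrogates can replace these instruments when idiosyncratic errors are uncorrelated across series, and we determine exactly how many series are needed. For all numbers of factors, donors, surrogates and proxies, we give a necessary and sufficient condition for generic global identification of the ATT from first and second moments, with and without pre-intervention data. With $F$ donor factors and $K$ effect factors, $|F-K|\le2$, post-intervention data on $F+K+2$ donors and surrogates suffice, where the proximal method needs $2(F+K)-1$ series. With pre-intervention data, $F+1$ donors suffice for any $F$ and $K$. When our condition fails, there are Gaussian models that have the same distribution and different ATTs. When it holds, a minimum distance estimator is $\sqrt T$-asymptotically normal and, with optimal weighting, at least as efficient as proximal GMM.
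\end{abstract}

\section{Introduction}
The synthetic control method of \citet{ag} and \citet{adh} predicts the untreated outcome of one treated unit by a weighted combination of donors. In a factor model the donors measure the factors with error, so least squares weights are generally inconsistent \citep{fp}. \citet{shi} solve this problem by using additional series, called proxies, as instruments. \citet{ltv}, henceforth LTV, add surrogates, which are series driven by the factors of the treatment effect. Their main theorem identifies the ATT under a completeness condition on the proxies and shows that post-intervention data can be enough.

Completeness is demanding. With $F$ donor factors and $K$ effect factors, post-intervention identification by their method takes $F$ donors, $K$ surrogates and $F+K$ instruments. One instrument is the constant. For Gaussian data each of the others uses up a series, so about half of the panel must be set aside as proxies.

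We replace completeness by an exact condition. A spare series that is kept as a donor or surrogate can supply many restrictions, whereas a proxy supplies one. Counting these restrictions leaves $e$ unresolved dimensions, given by an explicit formula, and the requirement of $F+K$ instruments falls to $e$ or $e+1$, the constant included. We settle all boundary cases, both with and without pre-intervention data. In the leading case $|F-K|\le2$, one spare donor and one spare surrogate make proxies unnecessary, however large $F$ and $K$ are. We then provide estimation and inference throughout the identified range.

The gain has a price. We use the absence of correlation between the errors of different series, we take $F$ and $K$ as known, and the threshold is generic, meaning that it excludes a null set of parameters. Section \ref{sec:ext} allows some error correlation and gives explicit rank conditions in the leading case.

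Our work is related to two literatures. In synthetic control, \citet{qiu} obtain double robustness using proxies, \citet{park} avoid a second type of proxy by using a different measurement model, and \citet{fp} discuss lags as instruments, which restricts serial correlation of the errors. In factor analysis, \citet{ar} identify the error variances of an $r$-factor model from $p\ge2r+1$ series. \citet{bt} prove generic uniqueness below the bound of \citet{led}, that is, when $(p-r)^2>p+r$, and \citet{ww} find multiple solutions at the bound. The theorem of \citet{bt} is the closest precedent for ours. It concerns unrestricted loadings, so it does not cover the zero pattern of donors and surrogates, and it calls for about $\sqrt{2r}$ spare series. \citet{sturma} give sufficient conditions for sparse loadings with uncorrelated factors. The use of correlation between two blocks goes back to \citet{tucker} and to the two-indicator rule \citep{bollen}. Our proofs borrow three ideas: polynomial invariants of factor models \citep{dss}, tangent space arguments for uniqueness \citep{co}, and combinatorial evaluation of Jacobian ranks \citep{dgps}.

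Section \ref{sec:setup} introduces the model. Section \ref{sec:main} contains the identification and estimation results, Section \ref{sec:ext} treats correlated errors, and Section \ref{sec:conc} concludes. The main proofs are in the appendices.

\section{Setup and Notation}\label{sec:setup}
We use the model of LTV. The target unit has outcome $Y_t=Y_t(0)$ for $t\le T_0$ and $Y_t=Y_t(1)$ for $T_0<t\le T$. There are $N$ donors $W_t$ and, after the intervention, $H$ surrogates $X_t$:
\begin{equation}\label{eq:model}
\begin{aligned}
Y_t(0)&=\lambda_t'\beta+\epsilon_{Y,t}, & W_t&=\Gamma'\lambda_t+\epsilon_{W,t},\\
Y_t(1)-Y_t(0)&=\rho_t'\theta+\delta_t, & X_t&=\Phi'\rho_t+\epsilon_{X,t}.
\end{aligned}
\end{equation}
Here $\lambda_t\in\mathbb R^F$ and $\rho_t\in\mathbb R^K$, with $F,K\ge1$. Let $\bar E$ denote the expectation averaged over $t>T_0$. The ATT is $\tau=\bar E[Y_t(1)-Y_t(0)]$. Put $O_t=(Y_t,W_t',X_t')'$, $f_t=(\lambda_t',\rho_t')'$ and $b=(\beta',\theta')'$. For $t>T_0$,
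\[
O_t=Lf_t+\epsilon_t,\qquad L=\begin{pmatrix}\beta'&\theta'\\ \Gamma'&0\\0&\Phi'\end{pmatrix},\qquad
\epsilon_t=\begin{pmatrix}\epsilon_{Y,t}+\delta_t\\ \epsilon_{W,t}\\ \epsilon_{X,t}\end{pmatrix}.
\]
Let $Z_t\in\mathbb R^q$ be a vector of instruments with $\bar E[Z_tZ_t']$ nonsingular. Its first entry is $1$, and the others are centered proxies or centered functions of proxies. Thus $q=1$ means that there are no proxies.

\begin{assumption}[Uncorrelated errors]\label{as:err}
$\bar E\delta_t=0$, $\bar E[\epsilon_tf_t']=0$, $\bar E[\epsilon_tZ_t']=0$, and $D=\bar E[\epsilon_t\epsilon_t']$ is diagonal.
\end{assumption}

\begin{assumption}[Existence of weights]\label{as:w}
$N\ge F$ and $H\ge K$, and there are $\alpha,\gamma$ with $\Gamma\alpha=\beta$ and $\Phi\gamma=\theta$.
\end{assumption}

\begin{remark}
LTV assume that the error terms are independent of one another. We read this series by series, as their simulations do and as is needed if any leftover series may serve as a proxy. Their identification argument itself tolerates correlation among the donor errors and among the surrogate errors. Assumption \ref{as:err} leaves serial dependence and nonstationarity unrestricted.
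\end{remark}

Write $c=N-F$ and $d=H-K$ for the numbers of spare donors and spare surrogates. Let $\Pi$ be the coefficient matrix and $\Sigma$ the residual covariance in the $\bar E$-projection of $O_t$ on $Z_t$. Let $P$ and $M$ be the same objects for $f_t$. The observable moments are $m=(\Sigma,\Pi)$, and
\begin{equation}\label{eq:mom}
\Sigma=LML'+D,\qquad \Pi=LP,\qquad \tau=\theta'\mu_\rho,
\end{equation}
where $(\mu_\lambda',\mu_\rho')'=\bar Ef_t$ is the first column of $P$. The first column of $\Pi$ holds the observed means $\mu_Y,\mu_W,\mu_X$.

A \emph{structure} is a tuple $(\Gamma,\Phi,b,M,P,D)$ that satisfies Assumption \ref{as:w}, with $M\succeq0$ and $D\succeq0$ diagonal. Its \emph{rivals} are all structures with the same moments. These may be degenerate and may, through zero loadings, have fewer factors. The ATT is \emph{identified} at a structure if all of its rivals have the same $\tau$.

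Fix $0\le s\le\min(F,K)$. A structure is \emph{regular} if
\[
\Gamma=(I_F,B_W),\quad \Phi=(I_K,B_X),\quad M\succ0,\quad D\succ0,\quad \rank M_{\lambda\rho}=s.
\]
The form of the loadings is a choice of factor bases, available whenever the first $F$ donors and the first $K$ surrogates have linearly independent loadings. Note that $s=\rank\Sigma_{WX}$. The value $s=\min(F,K)$ is the unrestricted model, and $s=0$ means that $\lambda_t$ and $\rho_t$ are uncorrelated given the instruments. For a regular structure we write
\[
M_{\lambda\rho}=M_{\lambda\lambda}R_WR_X'M_{\rho\rho},\qquad P=Mg,\qquad R_W\in\mathbb R^{F\times s},\quad R_X\in\mathbb R^{K\times s}.
\]
The vector $\omega=(B_W,B_X,b,M_{\lambda\lambda},M_{\rho\rho},R_W,R_X,g,D)$ ranges over an open set. A statement holds at \emph{generic} structures if it holds outside the zero set of a nonzero polynomial in $\omega$.

When pre-intervention data are used, we impose the analogue of Assumption \ref{as:err} on $(Y_t,W_t)$ for $t\le T_0$, with $q_0\ge1$ instruments that include the constant. This adds moments $(\Sigma^\pre,\Pi^\pre)$ and parameters $(M^\pre,P^\pre,D^\pre)$, related as in \eqref{eq:mom} with loading matrix $(\beta,\Gamma)'$. These parameters are unrelated to their post-intervention counterparts. They are appended to $\omega$, and regularity also requires $M^\pre,D^\pre\succ0$.

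\section{Identification and Estimation}\label{sec:main}
Each spare donor gives a linear combination of donors that is pure noise. This combination is uncorrelated with the surrogates, the target and the instruments, which yields $s+1+q$ restrictions. Each pair of spare donors yields one more. The same holds for surrogates, so we define
\[
n_W=c(s+1+q)+\binom c2,\qquad n_X=d(s+1+q)+\binom d2,
\]
\[
e_W=(F-n_W)_+,\qquad e_X=(K-n_X)_+,\qquad e=e_W+e_X .
\]
We call the donor block \emph{minimal} if $c=0$. It is \emph{self-sufficient} if $c\ge1$ and $n_W>F$, or if $c=1$ and $n_W=F$. Otherwise it is \emph{intermediate}. The surrogate block is classified in the same way, using $(d,n_X,K)$.

\begin{theorem}[Identification from post-intervention data]\label{thm:post}
Under Assumptions \ref{as:err}--\ref{as:w}, the ATT is identified at generic structures if and only if one of the following holds:
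\begin{enumerate}[(i)]
\item $e<q$;
\item $e=q$ and neither block is intermediate;
\item $s=0$ and at least one block is self-sufficient.
\end{enumerate}
In these cases $\tau$ is a rational function of $m$. Under (i) or (ii), the whole structure is identified up to the choice of factor bases.

If none of (i)--(iii) holds, $\tau$ is unidentified on a nonempty open set of regular structures. If $e>q$, and either $s\ge1$ or $e_W,e_X\ge1$, then at generic structures the ATTs of the rivals contain an open interval.
\end{theorem}

For $c=d=0$ the condition reads $q\ge F+K$, which is the order condition of LTV. For $c\ge1$ their completeness assumption fails, because a pure noise combination of donors has conditional mean zero given the proxies. The same is true for $d\ge1$.

\begin{theorem}[Identification from both periods]\label{thm:both}
Suppose that pre-intervention moments are also available. If $N>F$ or $q_0\ge F$, then at generic structures $\tau$ is identified and is a rational function of the moments. If $N=F$ and $q_0<F$, Theorem \ref{thm:post} holds with $n_W$ replaced by $q_0$, the donor block being minimal.
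\end{theorem}

The case $q_0\ge F$ is the proximal argument of \citet{shi}. The case $N>F$ exploits the change in factor covariance between periods, in the spirit of \citet{rig}.

\begin{corollary}[No proxies]\label{cor}
Let the constant be the only instrument.
\begin{enumerate}[(a)]
\item Let $F\ge K\ge2$ and $s=K$. Post-intervention data generically identify $\tau$ if and only if
\[
H\ge K+1\qquad\text{and}\qquad c\,(c+2K+3)\ge 2F .
\]
In particular, $F+1$ donors and $K+1$ surrogates suffice exactly when $F\le K+2$. The case $K\ge F\ge2$ is symmetric.
\item Let $F\ge3$ and $s\ge1$. Data from both periods generically identify $\tau$ if and only if $N\ge F+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), a block that is not intermediate contributes either $0$ or at least $2$ to $e$. So (ii) is impossible, and (i) says that $n_W\ge F$ and $n_X\ge K$. In (b), $N=F$ gives $e\ge F-1>q$.
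\end{proof}

For $(F,K)=(5,5)$, $(10,10)$ and $(20,5)$, part (a) requires $12$, $22$ and $29$ series besides the target. The proximal order condition requires $19$, $39$ and $49$.

\begin{remark}[Sharpness]
Every regular structure is realized by data that are independent over time, with Gaussian proxies, $f_t\mid Z_t\sim N(PZ_t,M)$, and independent Gaussian errors. These data satisfy the error, weight and proxy assumptions of LTV. For a fixed law of $Z_t$, their distribution is determined by the moments. The negative statements therefore apply to every method that must be valid for Gaussian data. Under non-Gaussianity fewer series can suffice \citep{rei,bm}.
\end{remark}

\begin{remark}[Why counting gives global uniqueness]
When $e<q$, the moments satisfy a polynomial identity $Q(m)=0$ that involves the target's row of $\Pi$. We show that the gradient of $Q$ with respect to a column of $\Pi$ is proportional to $(1,-\alpha',-\gamma')'$, for weights that are valid in every rival at once. When $c=d=0$, $Q$ can be taken to be a determinant, and the gradient is Cramer's rule for the instrumental variables estimand.
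\end{remark}

We now turn to estimation. Let $\hat m$ be the sample analogue of $m$, including the pre-intervention moments if they are used, and let $T$ be the number of periods used.

\begin{assumption}[Central limit theorem]\label{as:clt}
The population moments $m_0$ are those of a fixed structure, and $\sqrt T(\hat m-m_0)\xrightarrow{d}N(0,S)$ with $S\succ0$. The weight matrix satisfies $\hat\Omega\xrightarrow{p}\Omega\succ0$.
\end{assumption}

Let $\hat\vartheta$ minimize $(\hat m-m(\vartheta))'\hat\Omega(\hat m-m(\vartheta))$, up to $o_p(1/T)$, over all structures $\vartheta$ with $\rank M_{\lambda\rho}\le s$. Let $\hat\tau$ be its ATT. Write $G=\partial m/\partial\omega'$ and $\dot\tau=\partial\tau/\partial\omega$ at the true structure, and let $^+$ denote the Moore--Penrose inverse.

\begin{theorem}[Inference]\label{thm:inf}
Suppose that Theorem \ref{thm:post} or \ref{thm:both} gives identification, the true structure is generic, and Assumption \ref{as:clt} holds. Then
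\[
\sqrt T(\hat\tau-\tau)\xrightarrow{d}N(0,V),\qquad V=\dot\tau'(G'\Omega G)^+G'\Omega S\Omega G(G'\Omega G)^+\dot\tau .
\]
For $\Omega=S^{-1}$ we have $V=\dot\tau'(G'S^{-1}G)^+\dot\tau$. This is at most the asymptotic variance of any estimator $\varphi(\hat m)$ with $\varphi$ continuously differentiable and $\varphi(m(\omega))=\tau(\omega)$ near the truth.

Given a consistent $\hat S$, the variance is consistently estimated by evaluating $G$ and $\dot\tau$ at any regular structure that has the fitted moments and at which $G$ has maximal rank.
\end{theorem}

\begin{remark}
Neither a compact parameter space nor identification of the remaining parameters is needed; compare \citet{shap}. The GMM estimator of LTV, with instruments drawn from ours and a fixed weight matrix, is a smooth function of $\hat m$ and of the instruments' own moments. Its derivative in the latter vanishes on the model. Hence, whenever it is regularly defined, it is no more efficient than the optimally weighted $\hat\tau$.
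\end{remark}

\section{Extensions}\label{sec:ext}
We now let the errors be correlated within each block according to a known pattern, using post-intervention data only. For a donor or surrogate $j$, let $\mathcal N_j$ consist of $j$ and the series in its block whose errors may be correlated with that of $j$. Structures are redefined to allow this pattern in $D$.

\subsection{A Closed Form under Explicit Rank Conditions}
Let $C_W=(\Sigma_{WX},\Sigma_{WY},\Pi_W)$ and $C_X=(\Sigma_{XW},\Sigma_{XY},\Pi_X)$.

\begin{proposition}\label{prop:closed}
Suppose that $M\succ0$, $\rank C_W=F$ and $\rank C_X=K$. Suppose also that $\Gamma$ keeps rank $F$, and $\Phi$ keeps rank $K$, when the columns in any one set $\mathcal N_j$ are deleted. Let the columns of $U$ be a basis of the left null space of $C_W$. Then row $j$ of $D_W$ is the unique solution of
\[
D_{j,\mathcal N_j}U_{\mathcal N_j,\cdot}=(\Sigma_{WW}U)_{j,\cdot},
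\]
and $D_X$ is found in the same way. The ATT is identified and equals $\gamma'\mu_X$ for any solution of
\[
\begin{pmatrix}\Sigma_{WW}-D_W&\Sigma_{WX}\\ \Sigma_{XW}&\Sigma_{XX}-D_X\end{pmatrix}\binom{\alpha}{\gamma}=\binom{\Sigma_{WY}}{\Sigma_{XY}} .
\]
\end{proposition}
\begin{proof}
In any rival $\col C_W\subseteq\col\Gamma'$, and a comparison of dimensions gives equality. So $\Gamma U=0$ and $\Sigma_{WW}U=D_WU$. By the deletion condition, $\col\Gamma'$ contains no nonzero vector supported on $\mathcal N_j$. Hence $U_{\mathcal N_j,\cdot}$ has full row rank, and all rivals share $D_W$, and likewise $D_X$.

The weights of any rival therefore solve the last system, and its ATT is $\gamma'\mu_X$. Since $M\succ0$ and the true $\Gamma,\Phi$ have full row rank, every solution has $\Phi\gamma=\theta$ at the truth, so $\gamma'\mu_X=\tau$.
\end{proof}

For $s=\min(F,K)$ and $|F-K|\le2$, these conditions hold generically without proxies as soon as $c,d\ge\max_j|\mathcal N_j|$.

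\subsection{A Jacobian Test for Any Pattern}
\begin{proposition}
For any pattern, suppose that generically the differential of $\mu_Y$ in $\omega$ is a linear combination of the differentials of the other moments. Then $\tau$ is identified at generic structures.
\end{proposition}
\begin{proof}
The proof of Lemma \ref{lem:grad} does not use that $D$ is diagonal within blocks. It gives a vector $v$ with $v_Y\ne0$ and $L'v=0$ in every rival. Hence $\tau=-v_X'\mu_X/v_Y$.
\end{proof}

\section{Conclusion}\label{sec:conc}
With uncorrelated errors, the number of series needed to identify the ATT in the surrogate model is now known exactly, and it can be about half of what the proximal approach uses. Two questions remain open. We have sufficient conditions but no exact count for general patterns of error correlation. Our inference is pointwise, and its accuracy may deteriorate near the exceptional set, for example when the correlation between $\lambda_t$ and $\rho_t$ is weak.

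\appendix
\section{Proof of Theorem \ref{thm:post}}\label{app:A}
Exchanging the two blocks replaces $\tau$ by $\mu_Y-\tau$, so the problem is symmetric in them. We repeatedly use the fact that a matrix with entries rational in $\omega$ attains its maximal rank generically. A semicolon denotes vertical stacking.

\subsection{Coordinates and a rank formula}\label{A1}
Call the first $F$ donors $W_a$ and the first $K$ surrogates $X_a$ the \emph{anchors}, and denote the others by $W_r$ and $X_r$. For a regular structure, let $x$ collect the moments
\[
\Sigma_{aa}=M+D_a,\quad \Sigma_{aY}=Mb,\quad \Sigma_{W_aW_r}=M_{\lambda\lambda}B_W,\quad \Sigma_{X_aX_r}=M_{\rho\rho}B_X,\quad \Pi_a=P,
\]
together with the diagonal entries of $\Sigma$ for $Y,W_r,X_r$. Then $(x,D_a)$ are smooth coordinates for the regular structures, with the block $M_{\lambda\rho}$ of $x$ ranging over matrices of rank $s$. The other moments are
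\[
\Psi_W=\big(B_W'M_{\lambda\rho},\ B_W'\Sigma_{W_aY},\ B_W'P_\lambda,\ \offdiag(B_W'\Sigma_{W_aW_r})\big),
\]
its analogue $\Psi_X$, the vector $\Psi_Y=P'b$, and $\Sigma_{W_rX_r}=(B_W'M_{\lambda\rho})M_{\lambda\rho}^+(M_{\lambda\rho}B_X)$. The last is determined by $x,\Psi_W,\Psi_X$. Keeping only $s$ independent columns of $M_{\lambda\rho}$ leaves $n_W$ distinct entries in $\Psi_W$, and likewise $n_X$ in $\Psi_X$.

Hold $x$ fixed and replace $D_a$ by $D_a+E$, where $E=\diag(E_W,E_X)$ is diagonal. The new parameters, marked by tildes, are given by $\tilde M=M-E$ and
\begin{equation}\label{eq:move}
M(\tilde b-b)=E\tilde b,\qquad M_{\lambda\lambda}(\tilde B_W-B_W)=E_W\tilde B_W,\qquad M_{\rho\rho}(\tilde B_X-B_X)=E_X\tilde B_X .
\end{equation}
Let $R=M_{\lambda\lambda}^{-1}M_{\lambda\rho}$, so that $\col R=\col R_W$. Then $M_{\lambda\lambda}^{-1}\Sigma_{W_aY}=\beta+R\theta$ and $M_{\lambda\lambda}^{-1}P_\lambda=g_\lambda+Rg_\rho$. It follows that all moments are unchanged if and only if
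\begin{equation}\label{eq:same}
\begin{aligned}
&\tilde B_W'E_W(R_W,\beta,g_\lambda)=0,&&\offdiag(\tilde B_W'E_WB_W)=0,\\
&\tilde B_X'E_X(R_X,\theta,g_\rho)=0,&&\offdiag(\tilde B_X'E_XB_X)=0,\qquad g'E\tilde b=0 .
\end{aligned}
\end{equation}

Linearizing at $E=0$ removes the tildes. The resulting conditions say that the diagonal of $E$ lies in the left kernel of a matrix $\J$ with one row for each anchor. It has $n_W$ \emph{donor columns}, $n_X$ \emph{surrogate columns} and $q$ \emph{shared columns}. In the row of donor $j$, the donor columns contain the monomials
\[
(B_W)_{jl}(R_W)_{jk},\quad (B_W)_{jl}\beta_j,\quad (B_W)_{jl}g_{jk},\quad (B_W)_{jl}(B_W)_{jl'}\ \ (l<l').
\]
The surrogate columns contain zeros, and the shared columns contain $\beta_jg_{jk}$. The surrogate rows are analogous.

\begin{lemma}\label{lem:rank}
Consider a matrix with $F$ donor rows and $K$ surrogate rows. It has $u$ columns supported on the donor rows, $v$ columns supported on the surrogate rows, and $w$ shared columns. Suppose that the entries of each row not forced to be zero are linearly independent polynomials in variables that belong to that row alone. Then its left kernel has generic dimension $\big((F-u)_++(K-v)_+-w\big)_+$.
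\end{lemma}
\begin{proof}
The possible values of a row span all vectors with its pattern of zeros. A minor is linear in each row, so it vanishes identically only if it vanishes for all matrices with the given pattern. The generic rank is therefore the size of a largest matching of rows to admissible columns. Such a matching leaves the stated number of rows unmatched.
\end{proof}

In particular, the left kernel of $\J$ has generic dimension $(e-q)_+$.

\subsection{Polynomial identities give weights}
Let $\I$ be the set of polynomials in the moments that vanish at all regular structures.

\begin{lemma}\label{lem:grad}
\begin{enumerate}[(a)]
\item Let $Q\in\I$, and let $v(m)$ be its gradient with respect to column $k$ of $\Pi$. Every structure with $\rank\Sigma_{WX}=s$ satisfies $Q(m)=0$ and $L'v(m)=0$, and hence $\Sigma v=Dv$.
\item Suppose that the differential in $\omega$ of a moment $m_i$ is generically a linear combination of those of a set of other moments. Then some $Q\in\I$, involving only $m_i$ and that set, has $\partial Q/\partial m_i\ne0$ at generic structures.
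\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathcal P$ be the orthogonal projection onto $\col\Gamma\times\col\Phi$. Assumption \ref{as:w} gives $L\mathcal P=L$. Replacing $(M,P)$ by $(\mathcal PM\mathcal P,\mathcal PP)$ changes none of $L,m,\tau$, and it makes $\rank M_{\lambda\rho}=\rank\Sigma_{WX}=s$.

Any structure with $\rank M_{\lambda\rho}=s$ is a limit of structures that become regular after a change of factor bases. To see this, add a small multiple of the identity to $M$ and $D$, and perturb the anchor loadings to make them invertible. So $Q$ vanishes at its moments.

Now add $\varepsilon u$ to column $k$ of $P$, for any $u\in\mathbb R^{F+K}$. This adds $\varepsilon Lu$ to column $k$ of $\Pi$ and changes no other moment, and $Q$ remains zero. Differentiating at $\varepsilon=0$ gives $v'Lu=0$.

(b) The moments are polynomials in $\omega$. By the Jacobian criterion, the transcendence degree of a family of real polynomials equals the generic rank of its Jacobian. So $m_i$ is algebraic over the given set. That is, some $Q\in\I$ in these variables has positive degree in $m_i$ and a leading coefficient outside $\I$. Choose $Q$ of least such degree. Then $\partial Q/\partial m_i$ has smaller degree and a leading coefficient outside $\I$, so it is not in $\I$.
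\end{proof}

Call series $j$ \emph{resolved} if $\partial Q/\partial\Pi_{jk}\notin\I$ for some $Q\in\I$ and some $k$. Lemma \ref{lem:grad}(a) then gives $D_j=(\Sigma v)_j/v_j$ wherever $v_j\ne0$. It also shows that $\I$ is the set of polynomials vanishing on all structures with $\rank\Sigma_{WX}=s$, a class that is invariant under permutations within each block. Hence, if one series of a block is resolved, all of them are.

If $Y$ is resolved, then $\beta v_Y+\Gamma v_W=0$ with $\beta v_Y\ne0$ generically. So some donor is resolved, and likewise some surrogate. Thus all series are resolved.

\subsection{Sufficiency}\label{A3}
Say that a quantity is \emph{recovered} if there are polynomials $p_1,p_2$, with $p_2\notin\I$, such that it equals $p_1(m)/p_2(m)$ in every structure with $\rank\Sigma_{WX}=s$ and $p_2(m)\ne0$. A recovered quantity is identified at generic structures.

It suffices to recover $D_a$. Indeed, where $\Sigma_{aa}-D_a$ is nonsingular, the anchor loadings are invertible and can be normalized to the identity. All parameters, and $\tau$, are then rational in $(x,D_a)$.

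\emph{Case (i).} Omit the last entry of $\Psi_Y$. By Lemma \ref{lem:rank} with $w=q-1\ge e$, the remaining columns of $\J$ have trivial left kernel. So the differentials of the other moments span that of the omitted one. By Lemma \ref{lem:grad}(b), $Y$ is resolved, and therefore $D$ is recovered.

\emph{A self-sufficient block recovers its own error variances.} Consider the donors. If $n_W>F$, omit one entry of $\Pi_{W_r}=B_W'P_\lambda$. The remaining $n_W-1\ge F$ donor columns force $E_W=0$, and then the differential of the omitted entry is zero too. So one donor, and hence every donor, is resolved.

If $c=1$ and $n_W=F$, the matrix $(R_W,\beta,g_\lambda)$ is square and generically nonsingular. So $C_W=(\Sigma_{WX},\Sigma_{WY},\Pi_W)$ has rank $F=N-1$. Let $v$ be the cofactor vector of $F$ independent columns of $C_W$. In any structure these columns lie in $\col\Gamma'$, so $\Gamma v=0$ and $\Sigma_{WW}v=D_Wv$. At a generic structure $v\propto(B_W;-1)$ has no zero entry. Thus $D_W$ is recovered.

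\emph{Case (ii).} Let $J$ be the set of anchors in self-sufficient blocks, so that $|J|=F+K-q$. In any rival the error variances of these blocks are known, and so their anchor loadings are invertible. In a minimal block every series is an anchor. The weights of Assumption \ref{as:w} can therefore be taken to be supported on the anchors. Stacking them in $w\in\mathbb R^{F+K}$, we have
\[
(\Sigma_{aa}-D_a)w=\Sigma_{aY},\qquad \Pi_a'w=\Pi_Y' .
\]
The rows in $J$ of the first system, together with the second system, form a square system with known coefficients. Its matrix is $(M_{\cdot J},P)'$, which is generically nonsingular because $P$ is unrestricted. So $w=b$ is recovered. Its entries are generically nonzero, and the other rows of the first system recover the rest of $D_a$.

\emph{Case (iii).} Suppose that the donor block is self-sufficient. Then $D_W$ is recovered. After the projection in Lemma \ref{lem:grad}(a), every rival has $M_{\lambda\rho}=0$. Normalizing its donor anchors gives $\beta=(\Sigma_{W_aW_a}-D_{W_a})^{-1}\Sigma_{W_aY}$ and $\tau=\mu_Y-\beta'\mu_{W_a}$.

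\subsection{An interval of ATTs}\label{A4}
Let $e>q$, and suppose that $s\ge1$ or $e_W,e_X\ge1$. At a generic structure, the constant rank theorem shows that the nearby regular rivals form a manifold whose tangent space is the left kernel of $\J$. This kernel has dimension $e-q$. By \eqref{eq:move}, the derivative of $\tau$ in direction $E$ is $h'Eb$, where $h=M^{-1}(0;\mu_\rho)$. It suffices to show that appending the column $(b_jh_j)_j$ to $\J$ lowers the generic dimension of the kernel.

Replace $M_{\lambda\rho}$ by $\eta M_{\lambda\rho}$, keeping $g$ and the other entries of $\omega$ fixed. For $\eta\ne0$ the kernel of $\J$ does not change. Write $g_{\rho1}$ for the first column of $g_\rho$. As $\eta\to0$,
\[
h_\rho\to g_{\rho1},\qquad h_\lambda=-\eta R_WR_X'M_{\rho\rho}h_\rho .
\]

Suppose that $e_W,e_X\ge1$. In the limit, the new column is the surrogate part of the first shared column. Appending it amounts to splitting that column into a donor column and a surrogate column. By Lemma \ref{lem:rank} the kernel then has dimension $e-q-1$. It is no larger for small $\eta$.

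Suppose that $e_X=0$ and $s\ge1$. The surrogate columns force $E_X=0$, so only the donor rows matter. After division by $-\eta$, the new column tends to $(\beta_j(R_Wy)_j)_j$, where $y=R_X'M_{\rho\rho}g_{\rho1}\ne0$. For fixed $y$, this is one more donor column that satisfies the hypothesis of Lemma \ref{lem:rank}. The dimension again falls to $e-q-1$. The case $e_W=0$ is symmetric.

\subsection{Two ATTs on an open set}\label{A5}
Suppose that (i)--(iii) all fail, so that $e\ge q$. If neither block is intermediate, then $e>q$, and for $s=0$ both blocks are minimal. Section \ref{A4} covers this case. We may therefore assume that the donor block is intermediate. Checking $c=1$ and $c\ge2$ separately gives
\begin{equation}\label{eq:room}
F\ge c+s+1+q .
\end{equation}
Let $\J^*$ be $\J$ with the surrogate rows and columns deleted if that block is self-sufficient, and let $\J^*=\J$ otherwise. By Lemma \ref{lem:rank}, $\J^*$ generically has full column rank.

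\emph{One pair is enough.} Suppose that $(x,D_a)$ and $(x,D_a+E)$ are regular rivals with different ATTs, that $\J^*$ has full column rank at the first, and that $E_X=0$ if the surrogate block is self-sufficient. Take any structure near the second. By the implicit function theorem, there is a structure near the first with the same $x$ and the same values of the moments represented in $\J^*$. If the surrogate block is self-sufficient, we give both structures the same $D_{X_a}$, so that $\Psi_X$ agrees as well. The two structures are then rivals, and their ATTs differ by continuity. It remains to construct one such pair.

\emph{The construction.} Fix generic $B_W,B_X,b,R_W,R_X,g$. Then $\J^*$ has full column rank, and by \eqref{eq:room} so does $(B_W,\beta,R_W,g_\lambda)$. Given $w\in\mathbb R^s$ and $y\in\mathbb R^q$, choose a matrix $U$ and a vector $u$ with
\[
U'(B_W,\beta,R_W,g_\lambda)=(I_c,0,0,0),\qquad u'(B_W,\beta,R_W,g_\lambda)=(0,1,w',y').
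\]
Fix $\kappa>\|(B_W,\beta)\|^2$ and put $R=R_WR_X'$. For large $\xi$, define
\[
\tilde B_W=\kappa U,\qquad \tilde\beta=\kappa u,\qquad \tilde\theta=\theta-\kappa R'u/\xi,
\]
\[
C=\big(B_W,\ \beta-R(\tilde\theta-\theta)\big),\qquad A=(\tilde B_W,\tilde\beta)-C .
\]
Then $A'C=\kappa\diag(I_c,\,1+\kappa\|R'u\|^2/\xi)-C'C$ is symmetric, and it has a positive definite limit as $\xi\to\infty$. Hence
\[
\Lambda=C(A'C)^{-1}C'+I-A(A'A)^{-1}A'
\]
is positive definite, has a positive definite limit, and satisfies $\Lambda A=C$. Set
\[
M_{\lambda\lambda}=\Lambda+I,\quad M_{\lambda\rho}=M_{\lambda\lambda}R,\quad M_{\rho\rho}=\xi I+R'M_{\lambda\lambda}R,\quad E_W=I,\quad E_X=0 .
\]
The Schur complements of the leading blocks in $M$ and $M-E$ are $\xi I$ and $\xi I-R'(I+\Lambda^{-1})R$. So both matrices are positive definite for large $\xi$. Since $M_{\rho\rho}$ maps $\col R_X$ onto itself, the matrix $\J^*$ of this structure is the one fixed above, up to column operations.

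We have $M_{\lambda\lambda}A=C+A=(\tilde B_W,\tilde\beta)$. This gives the second equation of \eqref{eq:move} and the $\lambda$-rows of the first. The $\rho$-rows read $R'\tilde\beta+\xi(\tilde\theta-\theta)=0$, which holds by definition. The first two conditions in \eqref{eq:same} hold by the choice of $U$, and the next two are trivial. Finally, $g'E\tilde b=\kappa y$. Taking the variances of the non-anchors large makes all error variances positive.

\emph{The case $s\ge1$.} Take $y=0$, so that the two structures are rivals, and choose $w$ with $g_{\rho1}'R_Xw\ne0$. Since $\mu_\rho=\xi g_{\rho1}+O(1)$,
\[
\tilde\tau-\tau=\mu_\rho'(\tilde\theta-\theta)\longrightarrow-\kappa g_{\rho1}'R_Xw\ne0 .
\]

\emph{The case $s=0$.} Now $M$ is block diagonal and the blocks can be moved separately. The construction gives a move of the donor block for which $g_\lambda'E_W\tilde\beta=\kappa y$ is any prescribed vector.

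The surrogate block is not self-sufficient, because (iii) fails. If it is intermediate, the same construction moves it with $g_{\rho1}'E_X\tilde\theta\ne0$. If it is minimal, take $M_{\rho\rho}=I$ and $\tilde\theta=\theta+z$, with $z$ small and $g_{\rho1}'z\ne0$, and define $E_X$ by $E_X\tilde\theta=z$.

In either case choose $\kappa y=-g_\rho'E_X\tilde\theta$. Then \eqref{eq:same} holds, and $\tilde\tau-\tau=g_{\rho1}'E_X\tilde\theta\ne0$. \qed

\section{Proof of Theorem \ref{thm:both}}
Lemma \ref{lem:grad} holds, with the same proof, for the enlarged set of moments. It also holds for gradients with respect to a column of $\Pi^\pre$, with $(\beta,\Gamma)'$ in place of $L$.

\emph{The case $q_0\ge F$.} The matrix $\Pi^\pre_W=\Gamma'P^\pre$ generically has rank $F$. Any solution of $\alpha'\Pi_W^\pre=\Pi_Y^\pre$ then satisfies $\Gamma\alpha=\beta$ in every rival, and $\tau=\mu_Y-\alpha'\mu_W$.

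\emph{The case $N>F$.} Consider a direction in $\omega$, denoted by a dot, along which all moments are stationary except possibly the pre-intervention mean of $Y$. Let $E_W$ and $E^\pre$ be the derivatives of the donor anchors' error variances in the two periods. Let $B$ be the first column of $B_W$, and put $z=\dot B$ and $\Delta=\diag(\beta_j/B_j)$. Differentiating the moments gives
\[
M^\pre z=E^\pre B,\qquad M^\pre\dot\beta=E^\pre\beta,\qquad (P^\pre)'z=0,
\]
\[
M_{\lambda\lambda}z=E_WB,\qquad M_{\lambda\lambda}\dot\beta+M_{\lambda\rho}\dot\theta=E_W\beta,\qquad M_{\rho\lambda}z=0 .
\]
Since $E^\pre\beta=\Delta E^\pre B$ and $E_W\beta=\Delta E_WB$, it follows that
\begin{equation}\label{eq:two}
\big(M_{\lambda\lambda}(M^\pre)^{-1}\Delta M^\pre-\Delta M_{\lambda\lambda}\big)z\in\col M_{\lambda\rho},\qquad M_{\rho\lambda}z=0,\qquad (P^\pre)'z=0 .
\end{equation}
We claim that \eqref{eq:two} generically forces $z=0$. One example suffices. Take $\Delta$ with distinct entries, $M_{\lambda\lambda}=I$, and $M^\pre=I+\varepsilon A$ with $A$ symmetric. The matrix in parentheses is $\varepsilon(\Delta A-A\Delta)+O(\varepsilon^2)$, and $\Delta A-A\Delta$ can be any skew-symmetric matrix. Choose it so that its compression to $(\col M_{\lambda\rho})^\perp$ has a kernel of dimension at most one. Choose $P^\pre$ so that $(P^\pre)'z\ne0$ for nonzero $z$ in this kernel. After the first condition is divided by $\varepsilon$, the limiting system has only the solution $z=0$. The same is then true for small $\varepsilon>0$, which proves the claim.

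Thus generically $E^\pre=0$ and $\dot\beta=0$, and the pre-intervention mean of $Y$ is stationary too. Lemma \ref{lem:grad} gives a polynomial vector $v(m)$, with $v_Y\ne0$ generically, such that $\beta v_Y+\Gamma v_W=0$ in every rival. Hence $\tau=\mu_Y+v_W'\mu_W/v_Y$ is recovered.

\emph{The case $N=F$ and $q_0<F$.} Add $\Sigma^\pre$ and $\Pi_W^\pre=P^\pre$ to $x$. When $\beta$ has no zero entry, these moments and $\beta$ determine the pre-intervention parameters smoothly, through
\[
D^\pre_j=(\Sigma^\pre_{WW}\beta-\Sigma^\pre_{WY})_j/\beta_j .
\]
The only remaining pre-intervention moment is $(P^\pre)'\beta$. It takes the place of $\Psi_W$, which is empty because $c=0$. By \eqref{eq:move}, it contributes $q_0$ columns to $\J$, with entries $b_jh^\pre_{jk}$, where $h^\pre=M^{-1}(P^\pre;0)$.

Scale $M_{\lambda\rho}$ by $\eta$ as in Section \ref{A4}. As $\eta\to0$, these columns become donor columns that satisfy the hypothesis of Lemma \ref{lem:rank}. With $w$ shared columns, the generic kernel therefore has dimension at most $(e-w)_+$. It also has at least this dimension, since the columns span at most $q_0+\min(n_X,K)+w$ dimensions.

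Cases (i) and (iii) of Section \ref{A3} now apply unchanged. So does Section \ref{A4}, whose arguments are made in the limit $\eta\to0$. In case (ii), add the $q_0$ pre-intervention equations to the system for the weights. The system is again square. Its matrix is the transpose of $(M_{\cdot J},P,(P^\pre;0))$, which is generically nonsingular because $M_{\cdot J}$ and $(P^\pre;0)$ have jointly independent columns and $P$ is unrestricted.

It remains to adapt Section \ref{A5} when the surrogate block is intermediate. We apply it with the blocks exchanged and keep its notation. The second block is then minimal, and it carries the additional restriction $(P^\pre)'(\tilde\theta-\theta)=0$. Fix generic values, including $P^\pre$, such that $\J$ has full column rank when $h^\pre$ is replaced by $(0;P^\pre)$. Since $q_0$ is less than the dimension of the second block, there is a vector $z$ with $(P^\pre)'z=0$ and $g_{\rho1}'z\ne0$.

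For $s=0$, use a small multiple of this $z$ in the construction. There $M_{\rho\rho}=I$, so $h^\pre=(0;P^\pre)$.

For $s\ge1$, take $R_X$ of rank $s$ with first column proportional to $z$, and let $w$ be the first unit vector. Then $\tilde\theta-\theta=-\kappa R_Xw/\xi$ satisfies the restriction, and $g_{\rho1}'R_Xw\ne0$. Moreover, $\xi h^\pre=(-RP^\pre;P^\pre)$, and $R_X$ enters no other column of $\J$. Taking $R_X$ small therefore preserves full column rank.

In both cases $\tilde\theta-\theta$ can be made arbitrarily small. So any fixed regular pre-intervention parameters adjust to regular ones for the rival. \qed

\section{Proof of Theorem \ref{thm:inf}}
Let $\ell$ be the generic rank of $G$, and choose $\ell$ moments whose differentials are generically independent. By Lemma \ref{lem:grad}(b), each other moment $m_i$ satisfies an identity $Q_i\in\I$ in $m_i$ and the chosen moments, with $\partial Q_i/\partial m_i\ne0$ at $m_0$. Near $m_0$ these identities define a smooth manifold $\mathcal V$ of dimension $\ell$.

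Every structure with $\rank M_{\lambda\rho}\le s$ and moments near $m_0$ has $\rank\Sigma_{WX}=s$, so its moments lie in $\mathcal V$. Conversely, the map $\omega\mapsto m(\omega)$ has rank $\ell$ at the truth, so it covers a neighborhood of $m_0$ in $\mathcal V$. Thus the model coincides with $\mathcal V$ near $m_0$, and its tangent space there is $\col G$.

The criterion at the truth is $O_p(1/T)$, so $m(\hat\vartheta)-m_0=O_p(T^{-1/2})$. On this scale $\mathcal V$ is within $O_p(1/T)$ of its tangent plane. Replacing $\mathcal V$ by that plane changes the criterion by $o_p(1/T)$. The Pythagorean theorem then gives
\[
m(\hat\vartheta)-m_0=G(G'\Omega G)^+G'\Omega(\hat m-m_0)+o_p(T^{-1/2}).
\]
In every identified case, $\tau$ was recovered by a rational function $\psi$ that is regular at $m_0$. Hence $\hat\tau=\psi(m(\hat\vartheta))$ with probability tending to one, and $G'\nabla\psi=\dot\tau$. The delta method gives the stated limit.

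Any $\varphi$ as in the theorem also satisfies $G'\nabla\varphi=\dot\tau$. Projecting $S^{1/2}\nabla\varphi$ onto $\col(S^{-1/2}G)$ gives
\[
\nabla\varphi'S\nabla\varphi\ge\dot\tau'(G'S^{-1}G)^+\dot\tau .
\]

Finally, $V=\nabla\psi'\mathcal QS\mathcal Q'\nabla\psi$, where $\mathcal Q$ is the $\Omega$-orthogonal projection onto the tangent space of $\mathcal V$. This expression is continuous in the point of $\mathcal V$ and in $(S,\Omega)$. With probability tending to one, there is a regular structure that has the fitted moments and $\rank G=\ell$. At any such structure, $\col G$ is the tangent space at $m(\hat\vartheta)$ and $\dot\tau=G'\nabla\psi$. The plug-in variance is therefore consistent. \qed

\end{document}
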